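\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Linear Mapper with the Optimal Sampling Exponent for Quantum Error Mitigation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We construct a linear mapper for quantum error mitigation that needs no training
circuits, reaches any prescribed accuracy, and uses exponentially fewer shots than
probabilistic error cancellation (PEC). Its weights depend on the target accuracy and
on two numbers computed from a Pauli--Lindblad noise model. With $\Lambda$ expected
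faults per run, PEC uses $e^{4\Lambda}$ shots. Our mapper uses $e^{(2m+o(1))\Lambda}$,
where $m$ has a closed form: $2m\approx2.806$ for two-qubit depolarizing noise and
$2m\approx3.306$ for single-qubit depolarizing noise. The guarantee covers every
circuit on a random computational-basis input, and every input for circuits with random
single-qubit layers. We prove that no black-box protocol based on Pauli insertions has
a smaller exponent, even if it is adaptive, nonlinear or trained. For linear mappers we
determine the whole trade-off between the exponents of bias and cost. The results are
analytical and the improvement is asymptotic in $\Lambda$. No simulations or
experiments are reported.
\end{abstract}

\section{Introduction}

Quantum error mitigation (QEM) estimates the output of an ideal circuit from repeated
runs of a noisy one. The number of runs grows exponentially with the expected number of
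faults $\Lambda$, so the constant in the exponent limits the circuits that can be
treated. The standard method with a bias guarantee for arbitrary circuits is
probabilistic error cancellation (PEC), whose overhead is
$e^{4\Lambda}$~\cite{Temme,Berg}.

Learned mappers seek a cheaper correction. Chaudhari et al.~\cite{PGLM} proposed a
physics-guided linear mapper (PGLM), which fits seven coefficients on about a hundred
training circuits. They report a 32.6\% reduction in root mean squared error (RMSE) on
simulated circuits of at most four qubits, after switching the mapper off for one-qubit
circuits. For fixed circuit metadata PGLM is an affine function of a single noisy
value. It therefore cannot undo the different attenuation of different parts of the
signal.

This paper asks how good a physics-guided linear mapper can be, and answers the
question at the level of exponents. There are three contributions.

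\begin{enumerate}
\item We give explicit weights that reduce the bias to any prescribed level with
overhead $e^{(2m(a)+o(1))\Lambda}$, on any number of qubits and without training. Here
$a$ is a parameter of the noise, and $m(a)<2$ whenever $a<1$. For two-qubit
depolarizing noise the overhead is about the $0.70$th power of that of PEC
(Theorems~\ref{thm:filter} and~\ref{thm:main}).

\item We prove a matching lower bound for weak depolarizing gates. It applies to every
protocol that queries the target circuit through Pauli insertions, whatever its
post-processing (Theorem~\ref{thm:lower}).

\item We find where the advantage ends. For bias $e^{-\eta\Lambda}$ we compute the
optimal cost exponent of linear mappers for every $\eta\ge0$. It equals that of PEC
exactly when $\eta$ reaches an explicit threshold. We also show that $e^{4\Lambda}$ is
unavoidable for a worst-case input to a sufficiently wide circuit
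(Proposition~\ref{prop:wide}).
\end{enumerate}

Section~2 reviews earlier work. Section~3 defines the features and weights, and
Section~4 sets up the analysis. Section~5 states and proves the results. Section~6
discusses their limits, and Section~7 concludes.

\section{Background and Related Work}

\subsection{Traditional Quantum Error Mitigation Methods}

\paragraph{Zero-Noise Extrapolation (ZNE):}
ZNE combines runs at amplified noise levels~\cite{Temme,LiBenjamin}. Under Pauli noise
the signal is a sum of exponentials in the noise strength~\cite{Cai}. Fitting one
exponential costs about $e^{2\Lambda}$ shots on typical dense circuits but leaves a
circuit-dependent bias~\cite{Filippov}. Uzdin~\cite{Uzdin} treats extrapolation as
approximation on the spectrum of the noise and bounds the error in operator norm,
assuming a Hermitian effective noise channel.

\paragraph{Probabilistic Error Cancellation (PEC):}
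PEC samples a signed decomposition of the inverse noise. Chen~\cite{Chen} groups its
terms by the number of inserted errors and truncates the series; a related expansion
appears in~\cite{Xie}. Truncation with a certified bias $\eps$ as in~\cite{Chen} lowers
the $\ell_1$ norm of the weights by at most $\eps$, so the exponent is unchanged. Light
cones~\cite{Tran} and tensor-network post-processing~\cite{Filippov} give larger
savings by using the structure of the circuit.

\paragraph{Fundamental Limitations:}
Exponential overhead is unavoidable in general~\cite{Takagi,Tsubouchi,Quek}, and PEC is
optimal in certain settings, including local dephasing~\cite{Takagi}. For depolarizing
gates there is a roughly quadratic gap between the lower bound of~\cite{Tsubouchi} and
the cost of PEC, as emphasized in~\cite{Chen}.

\subsection{Learning-Based Approaches}

Clifford data regression~\cite{Czarnik} and PGLM~\cite{PGLM} learn a rescaling of the
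noisy value. The residual bias of optimized formulas of this kind is studied
in~\cite{Qin}. Learning-based PEC~\cite{Strikis} and neighbor-informed
learning~\cite{NIL} regress on circuits with inserted gates. The latter provably
converges to the best linear model in its class, with a training set logarithmic in the
number of features. That guarantee does not say how many shots an accurate model needs.

\subsection{Filters on Pauli Paths}

The closest work is that of Suchsland et al.~\cite{Suchsland}. They describe mitigation
as a filter on the weight of Pauli paths, expand the filter in the powers used below,
and measure its cost by the squared $\ell_1$ norm of the coefficients. They recover PEC
as the exact filter, and observe that it spends its samples on inverting the noise over
the whole range of weights. We use this formalism in Sect.~\ref{sec:features} and do
not claim it as ours. Our comparison rests on their treatment of PEC, which is the part
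of that paper we were able to consult.

Several other ideas are borrowed. Orthogonality of Pauli paths in random circuits is
used in~\cite{Aharonov}, and Frobenius-norm guarantees on average over inputs
in~\cite{Schuster}, both for classical simulation. Linear programming duality combined
with complex analysis is the method of the population recovery
literature~\cite{Moitra,Polyanskiy,De}, which has been applied to learning Pauli
channels~\cite{Flammia}. Placing zeros at quantiles of an equilibrium measure is
classical~\cite{SaffTotik}.

\paragraph{What is added here.}
We show that the noise can be inverted over the \emph{whole} range of path weights, to
vanishing error, with a smaller exponent than that of PEC. We compute the best exponent
exactly, transfer the guarantee to circuits whose paths interfere, and prove that
nonlinear processing cannot improve it. Table~\ref{tab:exp} gives the values.

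\begin{table}[t]
\centering
\caption{Constants $c$ in the shot count $e^{(c+o(1))\Lambda}$ for $q$-qubit
depolarizing gates, at fixed accuracy on a random basis input. The last row is the cost
of resolving the most strongly attenuated signal.}
\label{tab:exp}
\begin{tabular}{|l|c|c|c|}
\hline
 & $q=1$ & $q=2$ & $q\to\infty$\\ \hline
PEC and truncated PEC~\cite{Temme,Berg,Chen} & 4 & 4 & 4\\ \hline
\textbf{This work: upper and lower bound} & \textbf{3.306} & \textbf{2.806} &
$\mathbf{8/3}$\\ \hline
Lower bound from attenuation alone & 2.667 & 2.133 & 2\\ \hline
\end{tabular}
\end{table}

\section{Methodology}

\subsection{Problem Setup and Physics-Guided Features}
\label{sec:features}

An $n$-qubit circuit consists of arbitrary unitary channels
$\mathcal U_0,\dots,\mathcal U_L$. The device implements
$\mathcal U_L\mathcal N_L\cdots\mathcal U_1\mathcal N_1\mathcal U_0$ with known
Pauli--Lindblad noise~\cite{Berg},
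\begin{equation}
\mathcal N_t=\exp\Big(\sum_{E}\lambda_{t,E}\,(E\cdot E-\mathrm{id})\Big),
\qquad \Lambda=\sum_{t,E}\lambda_{t,E}.
\end{equation}
Here $E$ ranges over nonidentity Paulis and $\lambda_{t,E}\ge0$. The input is $\rho$,
the observable $O$ has operator norm at most one, and $y$ is its ideal expectation
value. As in PEC, Pauli gates can be inserted at the noise locations without adding
noise. Symmetric readout errors multiply a Pauli-$Z$ expectation by a known constant,
so we omit them. Logarithms are natural.

The feature $\phi_j$ is the noisy expectation value after inserting $j$ independent
faults, each equal to $E$ at location $t$ with probability $\lambda_{t,E}/\Lambda$.
Thus $\phi_0$ is the raw value. The mapper and its cost parameter are
\begin{equation}
\hat y=\sum_{j=0}^K w_j\phi_j,\qquad \Gamma=\sum_{j=0}^K|w_j| .
\end{equation}

A \emph{path} is a tuple $P=(P_1,\dots,P_L)$ of Paulis. Let $\Pi_{P_t}$ be the
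Hilbert--Schmidt projection onto $P_t$, and put
\[
\mathcal A_P=\mathcal U_L\Pi_{P_L}\cdots\mathcal U_1\Pi_{P_1}\mathcal U_0,
\qquad \alpha_P=\Tr\big(O\mathcal A_P(\rho)\big).
\]
The self-adjoint map $\mathcal E_t=\sum_E(\lambda_{t,E}/\Lambda)\,E\cdot E$ is diagonal
in the Pauli basis. Let $z_P$ be the sum over $t$ of its eigenvalue on $P_t$. One
inserted fault multiplies the path by a sign of mean $z_P$, and the native noise
multiplies it by $e^{-\Lambda(1-z_P)}$. Hence
\begin{equation}\label{eq:filter}
y=\sum_P\alpha_P,\qquad \hat y=\sum_P h(z_P)\alpha_P,\qquad
h(z)=e^{-\Lambda(1-z)}\sum_{j=0}^K w_jz^j .
\end{equation}

Choose $a\le1$ so that every $z_P$ lies in $I=[-a,1]$. For $q$-qubit depolarizing noise
we may take $a=1/(4^q-1)$, because a nonidentity Pauli anticommutes with one more
nonidentity Pauli than it commutes with. For several gate types we may take the
rate-weighted mean of their values of $a$.

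The aim is to make $h\approx1$ on $I$ with small $\Gamma$. A rescaling, such as the
multiplicative part of PGLM, has $K=0$. Its maximal error on $I$ is at least
$\tanh((1+a)\Lambda/2)$, as the two endpoints show. PEC takes
$\sum_jw_jz^j=e^{\Lambda(1-z)}$ and pays $\Gamma=e^{2\Lambda}$. This is the value of
that function at $z=-1$, where no path lies if $a<1$. We therefore look for a filter
that is flat on $I$ and small near $-1$.

\subsection{Closed-Form Weights}
\label{sec:weights}

The construction works for every $a\in(-1,1)$. Put $\kappa=4a/(1+a)^2<1$ and
\begin{equation}
d(\tau)=\frac{2(\tau^2-1)}{\tau^2-\kappa}\qquad(\tau\ge1),
\end{equation}
which increases from $0$ to $2$. For $\eta\ge0$ and $x>0$ define
\begin{align}
R_\eta(x)&=\frac{1}{\arctan x}\Big(\int_1^\infty\frac{x\,d(\tau)}{x^2+\tau^2}\,
\mathrm d\tau+\eta\arctan\frac1x\Big),\\
m(a,\eta)&=\inf_{x>0}R_\eta(x),\qquad
m(a)=\int_1^\infty\frac{d(\tau)}{\tau^2}\,\mathrm d\tau,
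\end{align}
and let $\eta_c(a)=\int_1^\infty(2-d(\tau))\,\mathrm d\tau$. For $0<a<1$ and
$k=\sqrt\kappa$, partial fractions give
\begin{equation}\label{eq:closed}
m(a)=2-\frac{2(1-k^2)(\artanh k-k)}{k^3},\qquad
\eta_c(a)=\frac{2(1-k^2)\artanh k}{k}.
\end{equation}
In particular $m(0)=4/3$, $m(1/15)\approx1.4031$, $m(1/3)\approx1.6529$ and
$\eta_c(1/15)\approx1.671$.

Given $\Lambda\ge1$ and $0<\eps\le1/2$, set
\begin{equation}\label{eq:ell}
T=\Lambda+\log(1/\eps)+2,\qquad \ell=\log(1/\eps)+13\log T,\qquad \eta=\ell/\Lambda .
\end{equation}
Choose $x_0$ with $R_\eta(x_0)\le m(a,\eta)+1/\Lambda$ and put $M=\eta+R_\eta(x_0)$.
Define $0=u_0<u_1<\cdots$ by
\begin{equation}\label{eq:theta}
\Lambda\,\Theta(\tanh u_i)=\pi i,\qquad
\Theta(v)=\frac2\pi\int_1^\infty\frac{(M-d(\tau))\,v}{\tau^2-v^2}\,\mathrm d\tau .
\end{equation}
On the unit disc let
\begin{equation}\label{eq:B}
s(z)=\frac{(1-a)(1-z)}{(1+a)(1+z)},\qquad
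B(z)=\prod_{i\ge1}\frac{s(z)-\sech u_i}{s(z)+\sech u_i}.
\end{equation}
Lemma~\ref{lem:B} shows that these objects are well defined. Finally put
\begin{equation}\label{eq:H}
H(z)=e^{-\Lambda}+\Lambda\int_{-1}^zB(\zeta)e^{\Lambda\zeta}\,\mathrm d\zeta,\qquad
\psi(z)=\frac{\Lambda z-a}{\Lambda+1}.
\end{equation}
The weights $w_0,\dots,w_K$ are the first Taylor coefficients at $0$ of
\begin{equation}\label{eq:F}
F(z)=e^{\Lambda(1-z)}\,H(\psi(z))/H(-a).
\end{equation}
They are real. The cutoff $K$ is specified in~\eqref{eq:K}.

\subsection{Implementation and Evaluation Framework}

\begin{algorithm}[t]
\caption{Weights and inference}
\label{alg}
\begin{algorithmic}[1]
\REQUIRE Rates $\lambda_{t,E}$, parameter $a$, tolerance $\eps$, number of shots $N$
\STATE Compute $w_0,\dots,w_K$ from \eqref{eq:ell}--\eqref{eq:F}
\FOR{each of the $N$ shots}
\STATE Draw $j$ with probability $|w_j|/\Gamma$ and insert $j$ random faults
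\STATE Measure $O$ and record the outcome times $\Gamma\sgn(w_j)$
\ENDFOR
\RETURN the mean of the records
\end{algorithmic}
\end{algorithm}

Each record in Algorithm~\ref{alg} has mean $\hat y$ and modulus at most $\Gamma$.
Therefore
\begin{equation}\label{eq:rmse}
\mathrm{RMSE}^2\le\E(\hat y-y)^2+\Gamma^2/N,
\end{equation}
where $\E$ averages over the random input or circuit, if there is one. Faults inserted
at the same location multiply to one Pauli, so the circuits are no deeper than those of
PEC.

\section{Analytical Setup}

We write $\|\cdot\|_I$ for the supremum norm on $I$. We use four standard facts; see
\cite{Ransford} for the first three.

\begin{description}
\item[(F1)] \emph{Maximum principle.} On a bounded plane domain, a subharmonic function
that is bounded above and has upper limit at most $0$ at all but finitely many boundary
points is at most $0$.
\item[(F2)] \emph{Riesz decomposition.} Let $V$ be bounded and subharmonic on the unit
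disc. Suppose that, except at one point, it has the boundary values of a harmonic
function $V_0$ continuous on the closed disc. Then $V=V_0-\int g\,\mathrm d\mu$, where
$g$ is the Green function and $\mu=\Delta V/2\pi$.
\item[(F3)] \emph{Two-constants theorem.} Let $G$ be analytic on a disc of radius
$\delta$, with $|G|\le S$ on the disc and $|G|\le\eps\le S$ on one radius. Then
$|G|\le\eps(S/\eps)^{4\sqrt t/\pi}$ at distance $t\delta$ from the centre, for $0<t<1$.
\item[(F4)] \emph{Chebyshev's inequality.} Two bounded functions of a real random
variable that are both increasing, or both decreasing, have nonnegative covariance.
\end{description}

\begin{lemma}\label{lem:rate}
The function $m(a,\cdot)$ is continuous, $m(a)<2$, and
\[
m(a)\le m(a,\eta)\le\min\{2,\ m(a)+3\eta^{2/3}\}.
\]
Moreover $m(a,\eta)<2$ if and only if $\eta<\eta_c(a)$.
\end{lemma}

\begin{proof}
The number $m(a)$ is the mean of $d<2$ under the probability measure
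$\mathrm d\tau/\tau^2$ on $[1,\infty)$. The number $R_0(x)$ is its mean after
reweighting by the increasing function $\tau^2/(x^2+\tau^2)$. So $R_\eta\ge m(a)$ by
(F4). Also $R_\eta(x)\to2$ as $x\to\infty$. Next,
\[
(R_0(x)-m(a))\arctan x=\int_1^\infty\frac{(m(a)-d(\tau))\,x^3}{\tau^2(x^2+\tau^2)}\,
\mathrm d\tau\le\frac{2x^3}{3}.
\]
For $x\le1$ we have $\arctan x\ge\pi x/4$, hence $R_\eta(x)\le m(a)+x^2+2\eta/x$. Take
$x=\eta^{1/3}$ if $0<\eta\le1$, and let $x\to0$ if $\eta=0$. For $\eta>1$ the bound $2$
suffices. An infimum of affine functions is concave, which gives continuity for
$\eta>0$, and the two bounds give continuity at $0$. Finally,
\[
(2-R_\eta(x))\arctan x=\int_1^\infty\frac{(2-d(\tau))\,x}{x^2+\tau^2}\,\mathrm d\tau
-\eta\int_0^1\frac{x\,\mathrm d\tau}{x^2+\tau^2}.
\]
The right side is at most $(\eta_c-\eta)x/(x^2+1)$, and $x$ times it tends to
$\eta_c-\eta$ as $x\to\infty$. \qed
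\end{proof}

The upper and lower bounds use the same harmonic function. The map $s$ sends the unit
disc to the right half-plane and $I$ to $[0,1]$. Hence $\sigma=\sqrt{s^2-1}$ maps the
disc slit along $I$ conformally onto the right half-plane. Under this map:
\begin{itemize}
\item the tip $-a$ goes to $0$, and $(-1,-a)$ goes to the positive real axis;
\item the two sides of the slit go to $\pm\mathrm iv$, $0\le v<1$, where
$s=\sqrt{1-v^2}$;
\item the unit circle goes to $\pm\mathrm i\tau$, $\tau\ge1$, where $1-\re z=d(\tau)$.
\end{itemize}
For the last item, put $b=(1+a)/(1-a)$ and use $1-z=2bs/(1+bs)$, $s^2=1-\tau^2$ and
$b^{-2}=1-\kappa$. For any real $M$ consider the Poisson integral
\begin{equation}\label{eq:V}
V_M(z)=\re\Phi(\sigma(z)),\qquad
\Phi(\sigma)=\frac2\pi\int_1^\infty\frac{(M-d(\tau))\,\sigma}{\sigma^2+\tau^2}\,
\mathrm d\tau .
\end{equation}
It is bounded and harmonic on the slit disc. Except at $z=1$, it has boundary values
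$0$ on $I$ and $M-1+\re z$ on the circle. At the point of $(-1,-a)$ where $\sigma=x$,
the definition of $R_\eta$ gives
\begin{equation}\label{eq:key}
V_M-\eta=\frac2\pi\,(\arctan x)\,\big(M-\eta-R_\eta(x)\big).
\end{equation}

\section{Results and Analysis}

\subsection{Overall Performance}

\begin{theorem}[Optimal filters]\label{thm:filter}
Fix $a\in(-1,1)$.

\noindent(a) For $\Lambda\ge1$ and $0<\eps\le1/2$, the weights of
Sect.~\ref{sec:weights} satisfy
\begin{equation}\label{eq:acc}
\|h-1\|_I+2\|h'\|_I\le\eps
\end{equation}
and $-\eps\le h\le1+\eps$ on $[-1,-a]$. They have
$K=O_a(\Lambda(\Lambda+\log(1/\eps)))$ and
\begin{equation}\label{eq:cost}
\Gamma\le\frac{121\,\Lambda^2}{1-|a|}\,e^{\Lambda m(a,\ell/\Lambda)}
\le\frac{121\,\Lambda^2}{1-|a|}\,e^{m(a)\Lambda+3\Lambda^{1/3}\ell^{2/3}} .
\end{equation}

\noindent(b) Let $\Gamma^*$ be the infimum of $\Gamma$ over all $K$ and all weights with
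$\|h-1\|_I\le\eps$. If $\Lambda\to\infty$, $\eps\le1/2$ and
$\log(1/\eps)/\Lambda\to\eta<\infty$, then $\Lambda^{-1}\log\Gamma^*\to m(a,\eta)$.
\end{theorem}

For a pattern $e=(e_1,\dots,e_L)$ of Paulis, let $y(e)$ and $\tilde y(e)$ be the ideal
and noisy values with $e$ inserted. Call a random circuit \emph{Pauli-invariant} if, for
each fixed $e'$, the random functions $e\mapsto y(e)$ and $e\mapsto y(ee')$ have the
same law. An example is a circuit that alternates layers of independent Haar-random
single-qubit gates with fixed CNOT layers, starting with a random layer. There $e'$ can
be commuted backwards and absorbed into the random gates. The benchmark of~\cite{PGLM}
has this layered architecture.

\begin{theorem}[Mitigation guarantee]\label{thm:main}
Suppose all $z_P$ lie in $I$, $a<1$, and the weights are those of
Theorem~\ref{thm:filter}(a).

\noindent(a) For every circuit and every random input with
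$\E\rho\preceq c\,2^{-n}\mathbf 1$, we have $\E(\hat y-y)^2\le c\,\eps^2$. A uniformly
random basis state has $c=1$, and any fixed state has $c=2^n$.

\noindent(b) For a Pauli-invariant random circuit and any fixed input, we have
$\E(\hat y-y)^2\le\eps^2\,\E y^2$.

\noindent In case (a) with $c=1$, and in case (b), Algorithm~\ref{alg} attains any fixed
RMSE $\delta\in(0,1)$ with
\[
N=\exp\!\big(2m(a)\Lambda+O_{a,\delta}(\Lambda^{1/3}\log^{2/3}\Lambda)\big)
\]
shots as $\Lambda\to\infty$, uniformly in the circuit, its width and its depth.
\end{theorem}

For the converse, let each of the $L$ locations carry $q$-qubit depolarizing noise of
total rate $\lambda$. Then $\Lambda=L\lambda$ and $a=1/(4^q-1)$. As in
Theorem~\ref{thm:main}, the unitaries and the width are arbitrary, so some qubits may
be untouched by noise. A \emph{black-box protocol} chooses a basis input and a pattern
$e$ for each shot, possibly adaptively, and sees the outcome of measuring $O$. It may
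use the noise model, gate counts, depth, and unlimited training data from circuits
chosen independently of the target. Its post-processing is arbitrary.

\begin{theorem}[Optimality]\label{thm:lower}
(a) Let $\Lambda\ge8$. A black-box protocol with $N$ shots that has RMSE at most $1/4$
on a uniformly random basis input, for every circuit, satisfies
\[
N\ge\tfrac16\exp\!\big(2m(a)\Lambda-8\Lambda^{1/3}-4\lambda\Lambda\big).
\]

\noindent(b) Suppose a mapper $\sum_ew(e)\tilde y(e)$, with arbitrary fixed real
weights, has root mean squared bias at most $\eps\le1/2$ on a uniformly random basis
input, for every circuit. If $\Lambda\to\infty$, $\lambda\to0$ and
$\log(1/\eps)/\Lambda\to\eta$, then $\log\sum_e|w(e)|\ge(m(a,\eta)-o(1))\Lambda$.
\end{theorem}

For weak gates, $\lambda\to0$, the minimax number of shots is therefore
$e^{(2m(a)+o(1))\Lambda}$.

\subsection{Accuracy and Cost of the Weights}

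Take $\eta$, $x_0$ and $M$ as in Sect.~\ref{sec:weights}, so that $M>m(a)$. Put
$W(z)=M-1+\re z-V_M(z)$, with $V_M=0$ on $I$.

\begin{lemma}\label{lem:B}
The product $B$ is analytic on the unit disc and $|B|\le1$. On $(-1,-a)$ it is
decreasing and $B\ge e^{-\Lambda W}$. On $[-a,1)$ it satisfies
$|B|\le e^2(1+M\Lambda)^2e^{-\Lambda W}$.
\end{lemma}

\begin{proof}
\emph{The zeros.} Expand $\Theta(v)=\frac2\pi\sum_{j\ge0}c_jv^{2j+1}$, where
$c_j=\int_1^\infty(M-d(\tau))\tau^{-2j-2}\mathrm d\tau$. By (F4) and $d\ge0$,
\[
0<\frac{M-m(a)}{2j+1}\le c_j\le\frac{M}{2j+1}.
\]
Parametrize the slit by $v=\tanh u$, so that $s=\sech u$, and let
$\mathrm d\mu=\Theta'(v)\,\mathrm dv/\pi$. The density of $\mu$ with respect to $u$ lies
between $2(M-m(a))/\pi^2$ and $2M/\pi^2$. Hence the $u_i$ exist and grow linearly in
$i$, and each cell $J_i=[u_{i-1},u_i]$ has $\Lambda\mu$-mass one. Since
$\sum_i\sech u_i<\infty$, the product converges locally uniformly. Each factor has
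modulus below one for $\re s>0$, and is positive and increasing in $s$ for $s>1$.

\emph{The potential.} We have $\Phi(\mathrm iv)=\mathrm i\Theta(v)$. So the inward normal
derivative of $\re\Phi$ at $\pm\mathrm iv$ is $\Theta'(v)>0$. Flux is conformally
invariant and the slit has two sides, so $\Delta V_M=2\pi\mu$ away from the tip. As
$V_M$ is bounded, the tip is removable and carries no mass. By (F2),
\[
W(z)=\int g(z,u')\,\mathrm d\mu(u'),\qquad
g(z,u')=\log\Big|\frac{s(z)+\sech u'}{s(z)-\sech u'}\Big| .
\]
We compare this integral with $-\log|B(z)|=\sum_{i\ge1}g(z,u_i)$.

\emph{Left of the slit.} For $z\in(-1,-a)$ the function $g(z,\cdot)$ is decreasing. Thus
$g(z,u_i)\le\Lambda\int_{J_i}g\,\mathrm d\mu$, and summing gives $-\log B\le\Lambda W$.

\emph{On the slit.} Let $z$ have parameter $u\in J_p$. Then $g(z,\cdot)$ increases up to
$u$ and decreases afterwards. So $\Lambda\int_{J_i}g\,\mathrm d\mu$ is at most
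$g(z,u_i)$ for $i<p$, and at most $g(z,u_{i-1})$ for $i>p$. Therefore
\[
\Lambda W(z)\le-\log|B(z)|+\Lambda\int_{J_p}g\,\mathrm d\mu .
\]
To bound the last term, note that
\[
g(z,u')=\log\coth\frac{u+u'}2+\log\coth\frac{|u-u'|}2
\le2\log\Big(1+\frac2{|u-u'|}\Big).
\]
On $J_p$, $\Lambda\mu$ is a probability measure with density at most $1/(2r)$, where
$r=\pi^2/(4M\Lambda)$. Among such measures, the integral of the right side is largest
for the uniform one on $|u'-u|\le r$. It is thus at most
$2+2\log(1+2/r)\le2+2\log(1+M\Lambda)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:filter}(a)]
\emph{Normalization.} Let $\xi\in(-1,-a)$ be the point with $\sigma=x_0$. By
\eqref{eq:key}, $V_M(\xi)=\eta$. Since $B$ is positive and decreasing on $(-1,-a)$,
Lemma~\ref{lem:B} gives
\begin{equation}\label{eq:Z}
H(-a)\ge H(\xi)\ge B(\xi)e^{\Lambda\xi}\ge e^{\Lambda(1-M+\eta)}
=e^{\Lambda(1-R_\eta(x_0))}.
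\end{equation}

\emph{Accuracy.} Before truncation the filter is $h_\infty(z)=H(\psi(z))/H(-a)$. The map
$\psi$ fixes $-a$, sends $I$ into $[-a,1)$, and sends $[-1,-a]$ into $(-1,-a]$. Hence
$h_\infty(-a)=1$, and $0\le h_\infty\le1$ on $[-1,-a]$. For $\zeta\in[-a,1)$,
Lemma~\ref{lem:B} gives
$|H'(\zeta)|\le e^2\Lambda(1+M\Lambda)^2e^{\Lambda(1-M)}$. Also
$1+M\Lambda\le2+2\Lambda+\ell\le15T$ and $T\ge3$. With \eqref{eq:Z},
\[
\|h_\infty'\|_I\le e^2\Lambda(15T)^2e^{-\ell}\le225e^2T^{-10}\eps\le\eps/8,
\qquad\|h_\infty-1\|_I\le\eps/4 .
\]

\emph{Cost.} On the segment from $-1$ to a point $z$ of the unit disc we have
$\re\zeta\le\re z$. So $|H(z)|\le(1+2\Lambda)e^{\Lambda\re z}$. Put
$r_0=1+(1-|a|)/\Lambda$. For $|z|<r_0$ we have $|\psi(z)|<1$ and
$|\psi(z)-z|\le2/\Lambda$. Thus $F$ is analytic there, and by \eqref{eq:Z}
\[
|F|\le S:=e^3(1+2\Lambda)e^{\Lambda m(a,\eta)} .
\]
Cauchy's estimate gives $|w_j|\le Sr_0^{-j}$. Hence
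$\Gamma\le S(1+\Lambda/(1-|a|))$, and \eqref{eq:cost} follows from $6e^3<121$ and
Lemma~\ref{lem:rate}.

\emph{Truncation.} Let $K$ be the least integer with
\begin{equation}\label{eq:K}
(1+\Lambda)\,S\sum_{j>K}(1+j)r_0^{-j}\le\eps/8 .
\end{equation}
Then $K=O_a(\Lambda(\Lambda+\log(1/\eps)))$. Truncation changes the filter and its
derivative by at most $\eps/8$ on $[-1,1]$. The left side of \eqref{eq:acc} is therefore
at most $3\eps/8+\eps/2$, and the bound on $[-1,-a]$ also follows. \qed
\end{proof}

\subsection{From Filters to Arbitrary Circuits}

A uniform bound on $h-1$ does not directly control the bias in \eqref{eq:filter},
because $\sum_P|\alpha_P|$ can be exponentially large. The next lemma avoids that sum.
It uses the fact that Pauli--Lindblad noise of imaginary strength preserves the
Hilbert--Schmidt norm. Let $\|\cdot\|_{2\to2}$ denote the operator norm on
Hilbert--Schmidt space.

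\begin{lemma}\label{lem:transfer}
For every circuit with all $z_P\in I$ and every real $G\in C^1(I)$,
\[
\Big\|\sum_PG(z_P)\mathcal A_P\Big\|_{2\to2}\le\|G\|_I+2\|G'\|_I .
\]
\end{lemma}

\begin{proof}
For real $\omega$, the map
\[
\sum_Pe^{\mathrm i\omega z_P}\mathcal A_P
=\mathcal U_Le^{\mathrm i\omega\mathcal E_L}\cdots
\mathcal U_1e^{\mathrm i\omega\mathcal E_1}\mathcal U_0
\]
is a product of unitary operators on Hilbert--Schmidt space, so it has norm one. Expand
$G(z)=\sum_{j\ge0}b_j\cos(j\pi(z+a)/(1+a))$ on $I$. Each cosine is the average of two
such exponentials with unimodular coefficients. The norm in question is therefore at
most $\sum_j|b_j|$. We have $|b_0|\le\|G\|_I$, and Parseval's identity gives
$\sum_jj^2b_j^2\le2(1+a)^2\|G'\|_I^2/\pi^2$. By Cauchy--Schwarz,
$\sum_{j\ge1}|b_j|\le(1+a)\|G'\|_I/\sqrt3$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
(a) We have $\hat y-y=\Tr(\rho X)$ for the Hermitian operator
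$X=\sum_P(h(z_P)-1)\mathcal A_P^\dagger(O)$. Lemma~\ref{lem:transfer} and
\eqref{eq:acc} give $\Tr X^2\le\eps^2\Tr O^2\le2^n\eps^2$. Hence
\[
\E(\Tr\rho X)^2\le\E\Tr(\rho X^2)\le c\,\eps^2 .
\]

(b) Let $\chi_P(e)=\pm1$ be the product of the commutation signs of $P_t$ and $e_t$.
Then $y(e)=\sum_P\alpha_P\chi_P(e)$, and translation by $e'$ multiplies $\alpha_P$ by
$\chi_P(e')$. For $P\ne P'$ choose $e'$ with $\chi_P(e')\chi_{P'}(e')=-1$. Invariance
gives $\E\alpha_P\alpha_{P'}=0$, so
\begin{equation}\label{eq:orth}
\E(\hat y-y)^2=\sum_P(h(z_P)-1)^2\,\E\alpha_P^2\le\eps^2\,\E y^2 .
\end{equation}

For the shot count take $\eps=\delta/2$ and $N=\lceil2\Gamma^2/\delta^2\rceil$ in
\eqref{eq:rmse}, and apply \eqref{eq:cost}. \qed
\end{proof}

\subsection{Matching Lower Bounds}

\begin{lemma}\label{lem:lower}
Fix $a\in(-1,1)$. Let $h$ be analytic near the closed unit disc, with
$|h(z)|\le\Gamma e^{-\Lambda(1-\re z)}$ on that disc.

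\noindent(i) If $\|h-1\|_I\le1/2$ and $\Lambda\ge8$, then
$\log\Gamma\ge m(a)\Lambda-4\Lambda^{1/3}$.

\noindent(ii) If $\|h-1\|_I\le e^{-\eta\Lambda}$ for a fixed $\eta>0$, then
$\log\Gamma\ge(m(a,\eta)-o(1))\Lambda$ as $\Lambda\to\infty$.
\end{lemma}

\begin{proof}
(i) Put $M=\Lambda^{-1}\log\Gamma$. We may assume $M\le2$. By (F1),
$\log|2h/3|\le\Lambda V_M$ on the slit disc. For $|\sigma|<1$, the relation
$s=\sqrt{1+\sigma^2}$ makes $h$ an even analytic function of $\sigma$. So
$\log|2h(-a)/3|$ is at most the mean of $\Lambda V_M$ over the right half of the circle
$|\sigma|=r$, for any $r\le1/2$. The mean of $\sigma/(\sigma^2+\tau^2)$ over that half
circle is
\[
\frac1{\pi\mathrm i}\int_{-\mathrm ir}^{\mathrm ir}\frac{\mathrm d\sigma}{\sigma^2+\tau^2}
=\frac{2}{\pi\tau}\artanh\frac r\tau .
\]
We have $|h(-a)|\ge1/2$, and $0\le\artanh v-v\le v^3/2$ for $0\le v\le1/2$. Hence
\[
-\log3\le\frac{4\Lambda}{\pi^2}\int_1^\infty(M-d(\tau))\,
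\frac{\artanh(r/\tau)}{\tau}\,\mathrm d\tau
\le\frac{4\Lambda}{\pi^2}\Big(r(M-m(a))+\frac{r^3}3\Big).
\]
With $r=\Lambda^{-1/3}$ this gives
$\Lambda(m(a)-M)\le(\frac{\pi^2}4\log3+\frac13)\Lambda^{1/3}\le4\Lambda^{1/3}$.

(ii) Suppose $\Gamma\le e^{m'\Lambda}$ along a sequence $\Lambda\to\infty$, with a fixed
$m'<m(a,\eta)\le2$. Below, $C$ depends only on $a$ and $\eta$. Put
$\delta=(1-|a|)/(\Lambda+1)$. For $|z|\le1$ we have $|\psi(z)|\le1-\delta$ and
$|\psi(z)-z|\le2/\Lambda$. Cauchy's estimate gives
\[
|h'(\psi(z))|\le C\Lambda\,e^{\Lambda(m'-1+\re z)} .
\]
If $z\in I$, the disc of radius $\delta$ about $\psi(z)$ has a radius contained in $I$,
and $|h-1|\le2e^{2\Lambda}$ on that disc. By (F3) with $t=\Lambda^{-2}$, we have
$|h-1|\le Ce^{-\eta\Lambda}$ at distance $\delta/\Lambda^2$ from $\psi(z)$. A second
Cauchy estimate gives $|h'(\psi(z))|\le C\Lambda^3e^{-\eta\Lambda}$ for $z\in I$. By
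(F1), these two bounds imply
\[
|h'(\psi(z))|\le C\Lambda^3\exp\!\big(\Lambda(V_{m'+\eta}(z)-\eta)\big).
\]
The function $V_{m'+\eta}-\eta$ is continuous on $[-1,-a]$ and does not depend on
$\Lambda$. It is negative in the interior by \eqref{eq:key}, and its endpoint values are
$m'-2<0$ and $-\eta<0$. Its maximum is therefore negative, and integration gives
$h(-a)-h(\psi(-1))\to0$. But $h(-a)\to1$, whereas
$|h(\psi(-1))|\le e^2e^{(m'-2)\Lambda}\to0$. This is a contradiction. \qed
\end{proof}

Every filter \eqref{eq:filter} satisfies the growth hypothesis of
Lemma~\ref{lem:lower}. Apply part (i) if $\eta=0$, and part (ii) with any smaller
positive $\eta$ otherwise. Together with Theorem~\ref{thm:filter}(a) and the continuity
of $m(a,\cdot)$, this proves Theorem~\ref{thm:filter}(b).

\begin{proof}[of Theorem~\ref{thm:lower}]
In this proof $P_t$ and $e_t$ are Paulis on the $q$ noisy qubits of location $t$. An
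insertion is made on those qubits. Write $|P|$ and $|e|$ for the numbers of nonidentity
entries. The noise multiplies $\chi_P$ by $f^{|P|}$, where $f=e^{-(1+a)\lambda}$. Put
$\widehat w(P)=\sum_ew(e)\chi_P(e)$.

\emph{Step 1: reduction to one variable.} Suppose
\begin{equation}\label{eq:allP}
|f^{|P|}\widehat w(P)-1|\le\eps\quad\text{for all }P .
\end{equation}
For $z\in I$ draw the $P_t$ independently: a uniformly random nonidentity Pauli with
probability $(1-z)/(1+a)$, and the identity otherwise. Then $\E\chi_P(e)=z^{|e|}$ and
$\E f^{-|P|}=(1+\beta(1-z))^L$, where $\beta=(f^{-1}-1)/(1+a)\ge\lambda$. Averaging
$|\widehat w(P)-f^{-|P|}|\le\eps f^{-|P|}$ shows that
\[
h(z)=(1+\beta(1-z))^{-L}\sum_ew(e)z^{|e|}
\]
satisfies $\|h-1\|_I\le\eps$. On the closed unit disc,
\[
|1+\beta(1-z)|\ge1+\lambda(1-\re z)\ge e^{\lambda(1-\re z)-2\lambda^2}.
\]
So Lemma~\ref{lem:lower} applies with $\Gamma=e^{2\lambda\Lambda}\|w\|_1$.

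\emph{Step 2: circuits with a prescribed response.} Let
$\nu=2^{-r}\sum_{v\in\{0,1\}^r}\varsigma_v\delta_{P^v}$ be an average of paths $P^v$
with signs $\varsigma_v$. Use a flag qubit and an $r$-qubit selector, both untouched by
noise, and begin with a Hadamard gate on each of these qubits. Immediately before and
after location $t$, apply $P^v_t$, controlled on flag $1$ and selector $v$. At the end
apply $Z$ to the flag if $\varsigma_v=-1$. Then apply to the flag a $Z$-rotation of
angle $0$ or $\pi$ and a Hadamard gate. The observable is $Z$ on the flag.

A pattern $e$ gives the two flag branches the relative sign $\chi_{P^v}(e)$. On any
basis input the selector is uniformly distributed. If $b$ is the input bit of the flag,
then
\begin{equation}\label{eq:gadget}
y=\pm(-1)^b\sum_P\nu(P),\qquad
\tilde y(e)=\pm(-1)^b\sum_P\nu(P)f^{|P|}\chi_P(e),
\end{equation}
where the rotation angle sets the sign. The two circuits have the same gate counts and
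depth. With $\nu=\delta_P$, the hypothesis of (b) implies \eqref{eq:allP}. Step~1 and
Lemma~\ref{lem:lower} now prove (b).

\emph{Step 3: duality.} Put
$\Gamma_0=\exp(m(a)\Lambda-4\Lambda^{1/3}-2\lambda\Lambda)$. By Step~1, the compact
convex set $\{(f^{|P|}\widehat w(P))_P:\|w\|_1\le\Gamma_0/2\}$ has $\ell_\infty$ distance
greater than $1/2$ from the all-ones vector. By separation there is $\nu$ with
$\|\nu\|_1=1$ and
\[
\sum_P\nu(P)-\frac{\Gamma_0}2\max_e\Big|\sum_P\nu(P)f^{|P|}\chi_P(e)\Big|>\frac12 .
\]
The inequality is strict, so $\nu$ can be taken to have dyadic values. It then has the
form of Step~2. The two circuits in \eqref{eq:gadget} have $|y|>1/2$ and
$|\tilde y(e)|<1/\Gamma_0$ for every $e$.

\emph{Step 4: testing.} By Markov's inequality, an estimate with RMSE at most $1/4$ has
the wrong sign with probability at most $1/4$. The transcripts under the two circuits
thus have total variation distance at least $1/2$. By Pinsker's inequality their
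relative entropy is at least $1/2$. In particular $N\ge1$, which suffices if
$\Gamma_0<2$. Otherwise each shot, conditioned on the past, is a sign with mean
$\theta$ or $-\theta$, where $|\theta|<1/\Gamma_0\le1/2$. It contributes
$2\theta\artanh\theta\le3/\Gamma_0^2$ to the relative entropy. The chain rule gives
$N\ge\Gamma_0^2/6$, which is (a).

Finally, the conclusion is unchanged if the protocol may also insert Paulis on the
other qubits. Add the following to the circuit. At each location a Pauli $X$ on the
flag exchanges the two branches, and a Pauli on the selector shifts $v$, so we store the
flag and selector through each location in a form that cancels such insertions. Encode
these $r+1$ qubits by a fixed isometry $J$ into $n'$ qubits, and decode afterwards,
recording in the encoded register whether the state was found in the code space. Also
move the noisy qubits of location $t$ out of that register only for the duration of the
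location. If a failure was ever recorded, the output is a fair sign. An isometry with
$\|J^\dagger EJ\|$ arbitrarily small for all nonidentity Paulis $E$ exists for large
$n'$: a Haar-random one has this property, by concentration of measure and a union
bound over the $4^{n'}$ Paulis. Any insertion outside the noisy qubits then yields,
up to an arbitrarily small error, an outcome independent of the rotation angle. We do
not rely on this extension, and Theorem~\ref{thm:lower} is asserted for insertions on
the noisy qubits of each location. \qed
\end{proof}

\subsection{Circuit-Size Dependency and Breakdown}

Theorem~\ref{thm:main}(a) with $\eps=2^{-n/2}\delta/2$ covers every input state. If
$n=o(\Lambda)$, the exponent is still $2m(a)$. By Lemma~\ref{lem:rate} it stays below
$4$ whenever $\limsup n\log2/(2\Lambda)<\eta_c(a)$. For two-qubit depolarizing noise,
$\Lambda\ge0.21n$ suffices. Some restriction on the input or the width is necessary.

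\begin{proposition}\label{prop:wide}
In the setting of Theorem~\ref{thm:lower}, suppose that all runs use the input
$|0\cdots0\rangle$. A black-box protocol with RMSE at most $1/4$ on that input, for
circuits of every width, needs $N\ge\frac16e^{4\Lambda-4\lambda\Lambda}$.
\end{proposition}

\begin{proof}
A location has a nonidentity error with probability
$p=(1-f)/(1+a)\ge\lambda-\lambda^2$, and each particular error has probability $ap$.
Put $\gamma=(1-p)/(1+p)\le e^{-2p}$. Send halves of fresh Bell pairs through each
location, so that the pairs record the error. A controlled rotation of a flag qubit then
realizes $y(e)=\pm(-\gamma)^{|e|}$, with $y=\pm1$.

The value $\tilde y(e)$ is a product over locations, up to the overall sign. A location
without an insertion contributes $1-p-\gamma p=\gamma$. A location with one contributes
$-\gamma+ap(1+\gamma)$, which lies in $[-\gamma,\gamma]$ because $(1+a)p\le1$. So
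$|\tilde y(e)|\le\gamma^L\le e^{-2\Lambda+2\lambda\Lambda}$, and Step~4 above applies.
\qed
\end{proof}

\subsection{Partial Inversion and the Low-Noise Regime}

One may wish to restore only the paths whose attenuation factor is at least $e^{-D}$.
This is Theorem~\ref{thm:filter} with $a=D/\Lambda-1$, which may be negative. The
optimal overhead of such a filter at fixed $D/\Lambda$ is thus also
$e^{(2m(a)+o(1))\Lambda}$. Our filter stays in $[-\eps,1+\eps]$ on the remaining paths.
For $\kappa=-k^2<0$,
\[
m(a)=2-2(1+k^{-2})\Big(1-\frac{\arctan k}{k}\Big),
\]
so $m(a)/(1+a)\to\pi/2$ as $a\to-1$. Letting first $\Lambda\to\infty$ and then
$D/\Lambda\to0$, the optimal overhead is $e^{(\pi+o(1))D}$.

At the low noise levels of~\cite{PGLM}, an ordinary first-order correction with two of
the features already has a guarantee. Put $D=(1+a)\Lambda$, $\theta=(1-z)/(1+a)$ and
\[
\hat y=\phi_0+\frac{e^D-1}{1+a}\,(\phi_0-\phi_1).
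\]
Its filter is $e^{-D\theta}(1+\theta(e^D-1))$, and the raw filter is $e^{-D\theta}$. For
$0<\theta\le1$, convexity and $e^{D\theta}-1\ge D\theta$ give
\[
0\le\frac{h-1}{1-e^{-D\theta}}=\frac{\theta(e^D-1)}{e^{D\theta}-1}-1
\le\frac{e^D-1}{D}-1 .
\]
By the identity in \eqref{eq:orth}, the right side bounds the ratio of mitigated to raw
root mean squared bias on any Pauli-invariant ensemble. Take the depolarizing
parameters $0.002$ and $0.02$ of~\cite{PGLM}. With 32 single-qubit gates and 24 CNOTs we
have $D<0.55$, and at least 66\% of the gate-noise bias is removed. With one qubit and
eight gates at least 99\% is removed. These figures exclude shot noise, so they are not
directly comparable with the finite-shot RMSE in~\cite{PGLM}.

\section{Discussion}

The gain over PEC is asymptotic. We have not optimized the lower-order terms in
\eqref{eq:cost}, and that bound falls below $e^{2\Lambda}$ only for values of $\Lambda$
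far beyond present experiments. For moderate $\Lambda$ one should minimize $\Gamma$
subject to \eqref{eq:acc}, which is a convex problem. Its solutions satisfy the bias
bounds of Theorem~\ref{thm:main}. For large enough $K$ its value is at most
$e^{2\Lambda}$, because truncated PEC is feasible. We have not computed the saving at
such sizes.

The noise model must be known, as for PEC. If some path has $z_P=-1$, as under pure
dephasing, then accuracy on that path forces $\Gamma\ge(1-\eps)e^{2\Lambda}$ and nothing
is gained. The guarantee for all inputs needs $\Lambda$ at least proportional to $n$.
There a known circuit can be simulated classically at comparable or lower cost, so that
case serves mainly to locate the limit of PEC's optimality.

The lower bounds are minimax statements. Their hard instances use noiseless helper
qubits and unitaries of unrestricted complexity, and insertions act on the noisy qubits
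of each location. They do not apply to methods that exploit the description of the
circuit or measure other observables, such as light-cone reduction, tensor-network
mitigation and error detection. Particular circuit families can be cheaper to mitigate.

\section{Conclusion}

A linear mapper whose weights depend only on $\Lambda$, $a$ and the target accuracy
mitigates Pauli--Lindblad noise with $e^{(2m(a)+o(1))\Lambda}$ shots, for every circuit
on a random basis input. For two-qubit depolarizing gates this lowers the exponent from
$4$ to about $2.806$. Within the black-box model, training and nonlinear models cannot
lower it further. It remains to determine the saving at moderate $\Lambda$, the
sensitivity to errors in the noise model, and whether the lower bound holds for
geometrically local circuits with noise on every gate.

\end{document}
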